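\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Kaon condensation in CFL quark matter and the Goldstone theorem without the Hartree approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sufficiently dense quark matter is a color-flavor-locked superconductor whose lightest massive excitations are kaons. Their condensation is modeled by an $O(2)\times O(2)$-symmetric scalar theory with two chemical potentials. This theory has mostly been treated with truncations of the 2PI effective action, which violate the Goldstone theorem. We study it with a lattice cutoff and no truncation. For sufficiently weak coupling, and for all chemical potentials off the classical phase boundaries, we determine rigorously which kaons condense in infinite volume, at zero and at nonzero temperature. Each condensate is obtained with a relative error that vanishes with the coupling. Neutral and charged condensates coexist in one of these regions if and only if $\lambda_H^2<\lambda_0\lambda_+$. A kaon that does not condense has an exponentially decaying propagator, even if its chemical potential exceeds its mass. A kaon that condenses is exactly gapless. We also prove that long-range order is lost at high temperature.
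\end{abstract}

\section{Introduction}

Cold quark matter at very high density pairs in the color-flavor-locked (CFL) pattern~\cite{arw}. The pairing breaks chiral symmetry, and the physics below the gap is governed by a chiral Lagrangian in which the kaons are the lightest massive mesons~\cite{ss}. The strange-quark mass supplies them with effective chemical potentials, which can make them condense~\cite{bs}.

Alford, Braby, and Schmitt~\cite{abs} reduced the problem to a theory of two complex scalar fields and solved it in the 2PI Hartree approximation. Andersen and Leganger~\cite{al,leg} renormalized this approximation with medium-independent counterterms. They found that the $K^0$ and $K^+$ condensates exclude each other for their couplings, and that the would-be Goldstone boson has a small but nonzero mass. Ref.~\cite{leg} ends by asking for a treatment beyond mean field.

Several other approximations have been applied to scalar condensates. The two-loop 2PI approximation gives a second-order transition in the $O(2)$ model at finite chemical potential, but its self-consistent propagator still violates the Goldstone theorem~\cite{mrs}. A massless mode is obtained in the large-$N$ limit~\cite{and}, by adding a phenomenological term to the Hartree functional~\cite{irk}, or by imposing the Ward identity as a constraint~\cite{pt}. The condensed state has also been constructed in formal perturbation theory~\cite{bfp}. None of these methods bounds its own error, so they do not establish that the full theory has a condensate.

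At zero chemical potential, symmetry breaking can be proved by infrared bounds~\cite{fss}. That method needs spatial reflection positivity, which is unavailable once the chemical potential makes the action complex. For dilute nonrelativistic gases of one species, proofs of condensation in the thermodynamic limit appeared in recent preprints by OpenAI~\cite{oai}. We know of no corresponding result for a relativistic field, or for two competing condensates.

In the present paper we obtain such a result for the kaon theory with a lattice cutoff. At weak coupling and away from the classical phase boundaries, we prove that the full theory has exactly the condensates of the classical minimum. We also prove that the other kaons have exponentially decaying propagators and that the condensed ones have no gap. The bounds are uniform in the volume and hold down to zero temperature.

To prove phase coherence we average over random paths before taking a second moment. This idea comes from Refs.~\cite{bpp,hm,abbe,gs}. It was combined with detours around defects in Ref.~\cite{oai}, and our geometric construction is of the same kind. Our own ingredients are a bound on the moduli of the fields that survives the complex action, Eq.~(\ref{main}), a second-moment inequality for integer fluxes, Eq.~(\ref{second}), and the estimate that suppresses the competing kaon, Eq.~(\ref{kill}). No result of Ref.~\cite{oai} is used.

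\section{Kaons in the CFL phase with a lattice cutoff}

We denote the $K^0$ and $K^+$ fields by $\Phi_j$, $j=0,+$. The Euclidean Lagrangian of Refs.~\cite{al,leg} is
\begin{equation}
{\cal L}=\sum_{j}\Big[(\partial_0-\mu_j)\bar\Phi_j\,(\partial_0+\mu_j)\Phi_j+|\nabla\Phi_j|^2+m_j^2|\Phi_j|^2+\frac{\lambda_j}{2}|\Phi_j|^4\Big]+\lambda_H|\Phi_0|^2|\Phi_+|^2 .
\end{equation}
Conjugating $\Phi_j$ reverses the sign of $\mu_j$, so we take $\mu_j\ge0$. We write $(\lambda_0,\lambda_+,\lambda_H)=\lambda\,(u_0,u_+,u_H)$, with fixed $u_0,u_+>0$ and $u_H\ge0$.

Space is the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with spacing $a$ and $L\ge16$. Distances $|x-y|$ are taken in the maximum norm. There are $N\ge2$ time slices with spacing $a_t$, so that $T=1/(Na_t)$. We introduce the chemical potentials in the standard way~\cite{hk} and absorb $\sqrt{aa_t}$ into the fields. With $\Phi=(\Phi_0,\Phi_+)$ and $\rho_j=|\Phi_j|^2$, the action is
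\begin{align}
S&=\sum_{\tau}\Big[\sum_{x,j}S_j\big(\Phi_j(x,\tau),\Phi_j(x,\tau+1)\big)+H\big(\Phi(\cdot,\tau)\big)\Big],\label{action}\\
S_j(\psi,\psi')&=\kappa\big[\cosh\hat\mu_j\,(|\psi|^2+|\psi'|^2)-e^{\hat\mu_j}\bar\psi\psi'-e^{-\hat\mu_j}\psi\bar\psi'\big]\nonumber\\
&=\kappa\cosh\hat\mu_j\,|\psi-\psi'|^2-2i\kappa\sinh\hat\mu_j\,{\rm Im}(\bar\psi\psi'),\label{temporal}\\
H&=\sum_{\av{xy}}|\Phi(x)-\Phi(y)|^2+\sum_x\Big[V(\rho(x))-2h\sum_j{\rm Re}\,\Phi_j(x)\Big],\\
V&=-\delta_0\rho_0-\delta_+\rho_++\frac g2\big(u_0\rho_0^2+u_+\rho_+^2+2u_H\rho_0\rho_+\big).
\end{align}
Here $h\ge0$ is a symmetry-breaking source, and
\begin{equation}
\kappa=\frac{a^2}{a_t^2},\qquad \hat\mu_j=a_t\mu_j,\qquad g=\frac{\lambda a}{a_t},\qquad \delta_j=2\kappa(\cosh\hat\mu_j-1)-a^2m_j^2 .
\end{equation}
For small $\hat\mu_j$ we have $\delta_j\simeq a^2(\mu_j^2-m_j^2)$. Brackets $\av{\cdots}$ denote exact expectation values with the complex weight $e^{-S}$. Fields without a time argument are taken at $\tau=0$.

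\paragraph{The classical potential.}
Let $\rho^*$ minimize $V$ over $\rho_0,\rho_+\ge0$. Apart from finitely many rays, which are the classical phase boundaries, the $(\delta_0,\delta_+)$-plane is divided into the open regions of Table~\ref{phases}. In each region the minimum is unique, and $M_j^2\equiv\partial V/\partial\rho_j(\rho^*)$ is strictly positive whenever $\rho_j^*=0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Region & Conditions & $g\,(\rho_0^*,\rho_+^*)$\\
\hline
CFL & $\delta_0<0$, $\delta_+<0$ & $(0,0)$\\[3pt]
CFL-$K^0$ & $\delta_0>0$, $u_0\delta_+<\delta_0\min(u_H,\sqrt{u_0u_+})$ & $(\delta_0/u_0,0)$\\[3pt]
CFL-$K^+$ & $\delta_+>0$, $u_+\delta_0<\delta_+\min(u_H,\sqrt{u_0u_+})$ & $(0,\delta_+/u_+)$\\[3pt]
CFL-$K^0K^+$ & $u_H^2<u_0u_+$, $u_+\delta_0>u_H\delta_+$, $u_0\delta_+>u_H\delta_0$ &
$\dfrac{(u_+\delta_0-u_H\delta_+,\;u_0\delta_+-u_H\delta_0)}{u_0u_+-u_H^2}$\\[8pt]
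\hline
\end{tabular}
\caption{Minima of the classical potential.}\label{phases}
\end{table}

We fix $\delta=(\delta_0,\delta_+)$ in one of these regions. The positive constants $c$ and $C$ may change from line to line. They depend only on $u$ and $\delta$, and can be taken uniform for $\delta$ in a compact subset of the region. They never depend on $g$, $h$, $L$, $N$, or $\kappa$.

Write $\Phi_j=r_je^{i\theta_j}$ and $r_j^*=(\rho_j^*)^{1/2}$, and define
\[
v=V(\rho)-V(\rho^*),\qquad d=\sum_j(r_j-r_j^*)^2 .
\]
Let ${\bf e}_j$ be the unit vector in the $\rho_j$ direction. For $g\le1$ and some constant $0<c_1\le1/2$,
\begin{equation}
v\ge c\,d,\qquad v\le C\,d\ \ \text{if }d\le1,\qquad v(\rho+t{\bf e}_j)\ge c_1[v(\rho)+t]\ \ \text{if }\rho_j^*=0,\ t\ge0 .
\label{pot}
\end{equation}
Since $gV$ is a function of $g\rho$ only, it suffices to check this at $g=1$. There $v$ is bounded above and below by positive multiples of $|\rho-\rho^*|^2+\sum_{j:\rho_j^*=0}\rho_j$. Near $\rho^*$ this follows by expanding $V$, at large $\rho$ from $u_j>0$ and $u_H\ge0$, and in between from the uniqueness of the minimum. The comparison function has all three properties.

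\paragraph{Two positive representations.}
The first is the flux representation~\cite{flux}. Add a ghost vertex, where $\Phi_j=1$, and link it to every space-time site. On every link $\ell$ use
\[
e^{J\cos(\theta'-\theta-i\nu)}=\sum_{k\in\mathbb Z}I_k(J)\,e^{\nu k}\,e^{ik(\theta'-\theta)} .
\]
The pair $(J,\nu)$ is $(2rr',0)$ on spatial links, $(2\kappa rr',\hat\mu_j)$ on temporal links, and $(2hr,0)$ on ghost links. For given moduli the two species decouple. Integrating over the phases of one species leaves a sum ${\cal Z}$ over divergence-free integer fluxes, with weights
\begin{equation}
w(k)=\prod_\ell I_{k_\ell}(J_\ell)\,e^{\nu_\ell k_\ell}\ge0 .
\label{weights}
\end{equation}
The moduli therefore have a true probability distribution $\mathbb P$, with expectation $\mathbb E$.

The second representation uses the operator $K$ on functions of one time slice whose kernel is $\prod_{x,j}e^{-S_j}$. It is a tensor product over the sites. It is bounded by the second form of Eq.~(\ref{temporal}). It is positive by the first form, as one sees by expanding the exponential of the two hopping terms in powers. Put $W=e^{-H}$ and ${\cal T}=W^{1/2}KW^{1/2}$. Then ${\cal T}$ is positive and of trace class, and the partition function is $\Tr{\cal T}^N$. In particular, the fields on a single slice also have a true probability distribution.

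Let ${\cal Z}_{xy}$ be the flux sum for species $j$ with a unit source at $x$ and a unit sink at $y$. For $x,y$ in one slice, $\av{\bar\Phi_j(x)\Phi_j(y)}$ and $\av{\bar\Phi_j(y)\Phi_j(x)}$ are nonnegative by the first representation and complex conjugates by the second. They are therefore equal, and
\begin{equation}
\av{\bar\Phi_j(x)\Phi_j(y)}=\mathbb E\Big[r_j(x)r_j(y)\,\frac{{\cal Z}_{xy}+{\cal Z}_{yx}}{2{\cal Z}}\Big].
\label{sym}
\end{equation}
When $y$ is the ghost vertex, this is a formula for the condensate $\sigma_j=\av{\Phi_j(x)}\ge0$.

For a function $f\ge0$ of one slice, regarded as a multiplication operator, define
\begin{equation}
\|f\|=\big[\Tr(K^{1/2}fK^{1/2})^N\big]^{1/N},\qquad \Nn(F)=\frac{\|WF\|}{\|W\|} .
\end{equation}
We use the same definition of $\|f\|$ on any subset of the sites. This Schatten norm is monotone, homogeneous, and subadditive in $f$, and it is multiplicative over disjoint sets of sites. It is also invariant under a constant shift of any $\Phi_j(x)$. Indeed, a shift changes the last term of Eq.~(\ref{temporal}) by a difference that sums to zero around the time circle. We need two inequalities:
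\begin{equation}
\Big|\Big\langle\prod_\tau F_\tau(\Phi(\cdot,\tau))\Big\rangle\Big|\le\prod_\tau\Nn(|F_\tau|),
\qquad
\Nn\Big(\prod_nF_n^{p_n}\Big)\le\prod_n\Nn(F_n)^{p_n} .
\label{holder}
\end{equation}
The first is H\"older's inequality for traces, used as in chessboard estimates~\cite{fl} but only in the time direction. In the second, $F_n\ge0$, $p_n\ge0$, and $\sum_np_n=1$. It follows by applying the arithmetic--geometric mean inequality to $F_n/\Nn(F_n)$.

\paragraph{Fluctuations of the moduli.}
For $A\subset\Lambda$ write $v(A)=\sum_{x\in A}v_x$ and $d(A)=\sum_{x\in A}d_x$. We now show that for every $0<\epsilon<1$ there is a constant $C_\epsilon$ such that
\begin{equation}
\Nn\big(e^{(1-\epsilon)v(A)}\big)\le g^{-C_\epsilon|A|}
\qquad\text{for all }A\subset\Lambda,\quad g\le\tfrac12,\quad 0\le h\le\sqrt g .
\label{main}
\end{equation}
In the derivation the constants may depend on $\epsilon$. We replace $V$ by $v$ in $H$, which leaves $\Nn$ unchanged.

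Take $D\supset A$, and let $\partial D$ be the set of sites outside $D$ with a nearest neighbor in $D$. Let $W_D$ be the product of $e^{-18d(\partial D)}$ and all those factors of $W$ that involve no site of $D$. Let $Q\subset\mathbb C^2$ be the unit cube centered at $(r_0^*,r_+^*)$, on which $d\le1$. Choose a constant $b>0$ with $bd\le\epsilon v/3$, and put
\[
F_D=\exp\big[(1-\epsilon)v(A)+b\,d(D)-18\,d(\partial D)\big].
\]

We first bound $\|WF_D\|$ from above. The source term at one site is at most $C(1+\sqrt d)\le C+\epsilon v/3$. Dropping the gradient terms that touch $D$, we get $WF_D\le W_D\prod_{x\in D}Ce^{-bd_x}$. Tile $\mathbb C^2$ by translates of $Q$. Their indicator functions all have the same norm, and the suprema of $e^{-bd}$ over the tiles sum to at most $C(1+r_0^*)(1+r_+^*)\le C/g$. Thus
\begin{equation}
\|WF_D\|\le\|W_D\|\,\big(Cg^{-1}\|\one_Q\|\big)^{|D|} .
\label{up}
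\end{equation}

Next we bound $\|W\|$ from below. The quantity $\|W\|^N$ is the partition function, and all its terms in the flux representation are nonnegative. We keep those in which, at all times, $d\le1$ on $D$ and $k=0$ on all spatial and ghost links touching $D$. A source factor becomes $I_0(2hr_j)\ge1$, and $e^{-v}\ge c$ on $D$. The gradient factor of a link from $x\in D$ to $y$ becomes
\[
\prod_je^{-[r_j(x)-r_j(y)]^2}\,e^{-J_j}I_0(J_j)\ge c\,g\,e^{-3d_y} .
\]
Here we used $|r(x)-r(y)|^2\le2+2d_y$, $e^{-J}I_0(J)\ge c(1+J)^{-1/2}$, and $1+J_j\le Cg^{-1}e^{d_y}$. Each site has six spatial links, so monotonicity of the norm gives
\begin{equation}
\|W\|\ge\|W_D\|\,\big(c\,g^6\|\one_Q\|\big)^{|D|} .
\label{low}
\end{equation}
All dependence on $N$, $\kappa$, and $\hat\mu_j$ cancels in the ratio of Eqs.~(\ref{up}) and (\ref{low}), and $\Nn(F_D)\le g^{-C|D|}$.

It remains to remove the boundary term in $F_D$. Let $D_0=A$ and $D_{n+1}=D_n\cup\partial D_n$, so that $|D_n|\le(2n+1)^3|A|$. Take $p_n=(1-\vartheta)\vartheta^n$ with $\vartheta=18/(18+b)$. The weighted sum of the exponents telescopes:
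\begin{equation}
\sum_{n\ge0}p_n\big[(18+b)\,d(D_n)-18\,d(D_{n+1})\big]=b\,d(A)\ge0 .
\label{tele}
\end{equation}
Hence $e^{(1-\epsilon)v(A)}\le\prod_nF_{D_n}^{p_n}$. Since $\sum_np_n(2n+1)^3$ is finite, Eq.~(\ref{main}) follows from the second inequality in Eq.~(\ref{holder}).

Call a site \emph{good} if $d\le\zeta/g$ and \emph{bad} otherwise. We choose the constant $\zeta$ so small that, at a good site, $r_j\ge r_j^*/2$ if $\rho_j^*>0$ and $\partial V/\partial\rho_j\ge M_j^2/2$ if $\rho_j^*=0$. At a bad site $v\ge c/g$. For small $g$, Eqs.~(\ref{holder}) and (\ref{main}) and the inequalities of Jensen and Markov give
\begin{equation}
\mathbb E\,d_x\le C\ln\frac1g,\qquad \mathbb P(\text{all sites of }A\text{ are bad})\le q^{|A|},\qquad q=e^{-c/g} .
\label{peierls}
\end{equation}

\paragraph{Adding a path to a flux.}
Fix the moduli and one species. Let $\gamma$ be any random self-avoiding path from $x$ to $y$ along links with $J>0$, and let $\gamma'$ be an independent copy. We write ${\bf E}$ for the average over paths. Then
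\begin{equation}
{\cal Z}^2\le{\cal Z}_{xy}\,{\cal Z}_{yx}\,\Theta,\qquad \Theta={\bf E}\exp\Big(\sum_{\ell\in\gamma\cap\gamma'}\frac2{J_\ell}\Big).
\label{second}
\end{equation}

To derive this, we first bound ratios of Bessel functions. The sequence $e^{-J}I_k(J)$ is the distribution of the difference of two independent Poisson variables, so it is log-concave. Thus $R_k=I_k/I_{k+1}$ increases with $k\in\mathbb Z$. The recurrence $R_{k-1}-1/R_k=2k/J$ then gives $k/J\le\sinh\ln R_k\le(k+1)/J$. It follows that
\begin{equation}
1\le\frac{I_k^2}{I_{k-1}I_{k+1}}=\frac{R_k}{R_{k-1}}\le e^{2/J} .
\label{turan}
\end{equation}
Now regard $\gamma$ as a unit flux, and let $k$ run over the fluxes of positive weight in ${\cal Z}_{xy}$. For every $\gamma$, the flux $k-\gamma$ runs over those of ${\cal Z}$. By the Cauchy--Schwarz inequality,
\[
{\cal Z}^2=\Big[\sum_k{\bf E}\,w(k-\gamma)\Big]^2\le{\cal Z}_{xy}\;{\bf E}\sum_k\frac{w(k-\gamma)\,w(k-\gamma')}{w(k)} .
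\]
Compare the last summand with $w(k-\gamma-\gamma')$, link by link. The factors agree on links used by at most one path. On a common link their ratio is at most $e^{2/J}$ by Eq.~(\ref{turan}), for either relative orientation. Finally, $k-\gamma-\gamma'$ runs over the fluxes of ${\cal Z}_{yx}$. This proves Eq.~(\ref{second}). The chemical potential does not appear in $\Theta$.

\paragraph{Paths that rarely meet.}
We use a variant of the multiscale paths of Refs.~\cite{bpp,hm}. Let $x=0$ and $y=(n,y_\perp)$, with $n\ge1$ and $|y_\perp|\le n\le L/2$. For $t=0,\dots,n$ define
\begin{equation}
\Xi(t)=\frac tn\,y_\perp+\sum_{l\ge0}\ \sum_{m\ge1:\ (m+1)2^l\le n}2^{3l/4}\,\xi_{lm}\,\max\big(0,\,1-|2^{-l}t-m|\big),
\end{equation}
where the $\xi_{lm}$ are independent and uniform on $[0,1]^2$. The slope contributed by scale $l$ is at most $2^{-l/4}$, so $\Xi$ has bounded increments. We join the points $z_t=(t,\lfloor\Xi(t)\rfloor)$, taken modulo $L$, by lattice segments of bounded length. This gives a path $\gamma_0$ from $x$ to $y$.

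Let $\gamma_0'$ be an independent path with the same $n$ and a possibly different $y_\perp$. There are absolute constants $\alpha_0$ and $C$ such that
\begin{equation}
{\bf E}\,e^{\alpha{\cal O}}\le1+C\alpha\quad(0\le\alpha\le\alpha_0),\qquad {\cal O}=\sum_{z\in\gamma_0}\sum_{z'\in\gamma_0'}e^{-|z-z'|} .
\label{overlap}
\end{equation}
To see this, let ${\cal F}_s$ be generated by the $\xi_{lm}$ with $(m-1)2^l<s$. These variables determine $z_0,\dots,z_s$. For $t\ge s$ put $n_t=\min(t-s,n-t)$. If $n_t\ge2$, choose $l$ with $n_t/4<2^l\le n_t/2$, and let $m$ be an integer nearest to $2^{-l}t$. The corresponding tent function is at least $1/2$ at $t$ and is supported in $[s,n]$, so its coefficient is independent of ${\cal F}_s$. It spreads $\Xi(t)$ uniformly over a square whose side lies between $2^{3l/4}/2$ and $L$. Hence, given ${\cal F}_s$, each value of $z_t$ has probability at most $C(1+n_t)^{-3/2}$. This bound is trivial for $n_t<2$, and its sum over $t$ is bounded.

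Now fix $\gamma_0'$. We have ${\cal O}\le\sum_tf(z_t)$ with $f(z)=C\sum_{t'}e^{-|z-z'_{t'}|}$. The points $z'_{t'}$ have distinct first coordinates, so the sum of $f$ over any plane of fixed first coordinate is bounded. Therefore ${\bf E}[\sum_{t\ge s}f(z_t)\,|\,{\cal F}_s]\le C$. Ordering the times and conditioning successively, as in Khas'minskii's lemma, gives ${\bf E}\,{\cal O}^k\le k!\,C^k$. Summing the exponential series proves Eq.~(\ref{overlap}).

\section{Results}

To describe the spectrum, let $p$ be a lattice momentum and $\hat p^2=\sum_i4\sin^2(p_i/2)$. Let $f_p(x)$ be proportional to $\cos(p\cdot x)$, with $\sum_xf_p^2=1$. The field transverse to the condensate is $\varphi_p=\sqrt2\sum_xf_p(x)\,{\rm Im}\,\Phi_j(x)$. Inserting eigenstates of ${\cal T}$ gives
\begin{equation}
\av{\varphi_p(0)\varphi_p(\tau)}=\int_{\omega\ge0}d\varrho_p(\omega)\,\big[e^{-\omega\tau}+e^{-\omega(N-\tau)}\big],\qquad0\le\tau\le N .
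\label{spec}
\end{equation}
Here $\varrho_p$ is a positive measure, and $\omega/a_t$ is an exact energy difference. The static transverse propagator is
\begin{equation}
\chi(p)=\sum_{\tau=0}^{N-1}\av{\varphi_p(0)\varphi_p(\tau)}=\int d\chi_p(\omega),\qquad d\chi_p=(1-e^{-N\omega})\coth\frac\omega2\;d\varrho_p .
\end{equation}

\medskip\noindent{\bf Theorem.}
{\it Let $\delta$ lie in one of the regions of Table~\ref{phases}. There are positive constants $g_*,c,C$, depending only on $u$ and $\delta$, such that the following holds for all $N\ge2$ and $\kappa>0$. In parts (a)--(c), let $0<g\le g_*$, $0\le h\le\sqrt g$, and $\eta=C\sqrt{g\ln(1/g)}$.

\smallskip\noindent{\rm(a) Condensation.} If $\rho_j^*>0$, then for all $x,y\in\Lambda$, in particular at $h=0$,
\begin{equation}
\big|\av{\bar\Phi_j(x)\Phi_j(y)}-\rho_j^*\big|\le\eta\,\rho_j^* .
\end{equation}
For $h>0$ and $L\ge L_0(g,h)$, where $L_0$ is independent of $N$ and $\kappa$, also $|\sigma_j-r_j^*|\le\eta\,r_j^*$.

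\smallskip\noindent{\rm(b) Absence of condensation.} If $\rho_j^*=0$, then $0\le\sigma_j\le h/c$. At $h=0$, for all space-time sites $X,Y$,
\begin{equation}
0\le\av{\Phi_j(X)\bar\Phi_j(Y)}\le G_c(X,Y),
\end{equation}
where $G_c$ is the massive free propagator obtained from Eq.~(\ref{action}) by setting $g=0$ and $\delta_j=-c$.

\smallskip\noindent{\rm(c) Goldstone mode.} If $\rho_j^*>0$, $h>0$, and $L\ge L_0(g,h)$, then for every $p$
\begin{equation}
\frac1{\chi(p)}\le(1+\eta)\Big(\hat p^2+\frac h{r_j^*}\Big),\qquad
\int\frac{d\chi_p(\omega)}{\chi(p)}\,\tanh^2\frac\omega2\le\frac{1+\eta}\kappa\Big(\hat p^2+\frac h{r_j^*}\Big).
\label{gold}
\end{equation}

\smallskip\noindent{\rm(d) Melting.} If $g\ge CN^2$ and $h=0$, then $\av{\bar\Phi_j(x)\Phi_j(y)}\le C\,2^{-|x-y|}$ for both species.}

\medskip
On an isotropic lattice $g=\lambda$, and parts (a)--(c) hold at every temperature $T=1/(Na)$, including the limit $T\to0$. Taking $L\to\infty$ and then $h\to0$, we see that the regions of Table~\ref{phases} give the phases of the full theory. The phase with two condensates occurs precisely when $\lambda_H^2<\lambda_0\lambda_+$. The matching relations of Refs.~\cite{abs,al} give $\lambda_H=(\lambda_0+\lambda_+)/2\ge\sqrt{\lambda_0\lambda_+}$ at $\mu_0=\mu_+$. For such couplings the exclusion seen in the Hartree approximation is exact under the conditions of the theorem. Part (b) includes the case $\delta_+>0$, in which only the repulsion from the $K^0$ condensate keeps the $K^+$ from condensing.

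In the Hartree approximation $1/\chi(0)$ stays nonzero without a source. It is the quantity $M_2^2-\mu_0^2$ of Refs.~\cite{al,leg}. By Eq.~(\ref{gold}), the exact $1/\chi(p)$ vanishes as $h\to0$ and $p\to0$. Moreover, for $h\to0$ and small physical momentum $p/a$, Markov's inequality places at least half of the weight $\chi_p$ at energies below $3|p|/a$, where $|p|$ is the Euclidean length. The mass gap is therefore exactly zero.

At fixed $a$ and $N$, the temperature is raised by decreasing $a_t$, and $g=\lambda NaT$. Suppose that the limit $\delta_j=a^2(\mu_j^2-m_j^2)$ lies in a condensed region and that $\lambda$ is small. Then long-range order is still present at $T=g_*/(\lambda Na)$, and it is absent for $T\ge CN/(\lambda a)$. A melting transition thus occurs between two bounds that are both of order $1/\lambda$.

\paragraph{Proof of (a).}
We work in the slice $\tau=0$. For $x=y$ the claim follows from Eq.~(\ref{peierls}). Otherwise, by the lattice symmetries, we may take $x$ and $y$ as in the construction of $\gamma_0$. Equation~(\ref{second}) is useful only on links with large $J$, so we deform $\gamma_0$ to avoid the bad sites.

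Call two sites $*$-adjacent if their distance is one. A \emph{cluster} is a $*$-connected component of the set of bad sites. At most $C^s$ $*$-connected sets of $s$ sites contain a given site. By Eq.~(\ref{peierls}), the event ${\cal E}$ that all clusters have fewer than $L/4$ sites fails with probability at most $L^3(Cq)^{L/4}\le Cq$.

On ${\cal E}$, each cluster $B$ lies in a box of side less than $L/4$ and can be treated as a subset of $\mathbb Z^3$. Its \emph{exterior} consists of the sites joined to the outside of this box by a nearest-neighbor path that avoids $B$. Its \emph{shell} consists of the exterior sites that are $*$-adjacent to $B$. The shell has at most $26|B|$ sites, all of them good. We use a theorem of Kesten, in the form given in Ref.~\cite[Theorem~4]{timar}: the shell of a finite $*$-connected subset of $\mathbb Z^3$ is connected by nearest-neighbor links.

Call a site \emph{free} if it is exterior to every cluster. A cluster of size $s$ that contains or surrounds a site comes within distance $s$ of it. Hence the probability that ${\cal E}$ holds and a given site is not free is at most $\sum_{s\ge1}(2s+1)^3(Cq)^s\le Cq$. Let ${\cal G}$ be the event that ${\cal E}$ holds and both $x$ and $y$ are free. Then $\mathbb P({\cal G})\ge1-Cq$.

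On ${\cal G}$, follow $\gamma_0$ until it is about to enter a cluster $B$. The current site is joined to $x$ through good sites, so it lies in the shell of $B$. The site after the last visit of $\gamma_0$ to $B$ is joined to $y$ outside $B$, so it also lies in the shell. Connect these two sites within the shell and continue in the same way. After erasing loops we obtain a self-avoiding path $\gamma$ of good sites. On its links $2/J\le4/\rho_j^*\equiv\alpha$, and $\alpha\le Cg$. We construct $\gamma'$ from $\gamma_0'$ by the same rule.

Call a $*$-connected set $B$ \emph{shared} if both $\gamma_0$ and $\gamma_0'$ come within distance $2|B|$ of it. A site common to $\gamma$ and $\gamma'$ either lies on both original paths or lies in the shell of a shared cluster. (If it comes from detours around two different clusters, the larger one is shared.) The number of common links is therefore at most
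\[
{\cal O}+26\sum_{\text{shared clusters}}|B| .
\]
Fix $\gamma_0$ and $\gamma_0'$. Write $e^{26\alpha|B|}=1+(e^{26\alpha|B|}-1)$ and expand the product over shared clusters. Distinct clusters are disjoint, so Eq.~(\ref{peierls}) gives
\[
\mathbb E\prod_{\text{shared clusters}}e^{26\alpha|B|}\le\exp\Big[\sum_{\text{shared sets}}(e^{26\alpha}q)^{|B|}\Big].
\]
For a shared set of size $s$, there are $z\in\gamma_0$ within distance $2s$ of it and $z'\in\gamma_0'$ with $|z-z'|\le5s$. The sum in the exponent is thus at most
\[
\sum_{z\in\gamma_0}\sum_{z'\in\gamma_0'}\sum_{s\ge1}(4s+1)^3(Cq)^s\,e^{5s-|z-z'|}\le Cq\,{\cal O} .
\]
Averaging over the two paths with Eq.~(\ref{overlap}), we find
\begin{equation}
\mathbb E\big[\one_{\cal G}(\Theta-1)\big]\le{\bf E}\,e^{(\alpha+Cq){\cal O}}-1\le Cg .
\label{theta}
\end{equation}

Let $\Gamma=\one_{\cal G}\Theta^{-1/2}$, so that $0\le\Gamma\le1$. Since $\Theta^{-1/2}\ge1-(\Theta-1)$, we have $\mathbb E\,\Gamma\ge1-Cg$. Equations~(\ref{sym}) and (\ref{second}) give the lower bound in
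\[
\mathbb E[r_j(x)r_j(y)\,\Gamma]\le\av{\bar\Phi_j(x)\Phi_j(y)}\le\mathbb E[r_j(x)r_j(y)] .
\]
The upper bound holds because the fields on one slice have a probability distribution. Finally,
\[
\mathbb E\,|r_j(x)r_j(y)-\rho_j^*|\le2r_j^*(\mathbb E\,d_x)^{1/2}+\mathbb E\,d_x\le C\rho_j^*\sqrt{g\ln(1/g)} .
\]
This proves the first claim.

For $\sigma_j$, put $n=\lfloor L/2\rfloor$ and choose $y_\perp$ uniformly in $\{1,\dots,n\}^2$. Let ${\cal G}$ now be the event that ${\cal E}$ holds, $x$ is free, and at least half of the $n^2$ endpoints are free. By Markov's inequality we still have $\mathbb P({\cal G})\ge1-Cq$. Condition $y$ to be free, construct $\gamma$ as before, and append the ghost link at $y$, which has $J\ge hr_j^*$. The conditioning costs at most a factor of $4$ in the bound on $\Theta-1$. Before conditioning, the two paths have the same ghost link with probability $n^{-2}$. Since Eq.~(\ref{overlap}) holds for every pair of endpoints, the right side of Eq.~(\ref{theta}) becomes $Cg+Cn^{-2}e^{2/(hr_j^*)}$. This is at most $Cg$ for $L\ge L_0(g,h)$. Then $\mathbb E[r_j(x)\Gamma]\le\sigma_j\le\mathbb E\,r_j(x)$ proves the second claim.

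\paragraph{Proof of (b).}
We use the random-walk representation of Brydges, Fr\"ohlich, and Spencer~\cite{bfs}, which we rederive for the complex action. Let ${\cal A}$ generate the continuous-time walk that jumps to each spatial neighbor at rate $1$, and to $\tau\pm1$ at rate $\kappa e^{\pm\hat\mu_j}$. The derivative terms of species $j$ in $S$ equal $-\bar\Phi_j{\cal A}\Phi_j$, and $G_c=(c-{\cal A})^{-1}$. For numbers $t_X\ge0$ define
\[
F_t=\prod_X\exp\big[v(\rho(X))-v(\rho(X)+t_X{\bf e}_j)\big],\qquad G(X,t)=\av{\Phi_j(X)\,O\,F_t},
\]
where $O=1$ or $O=\bar\Phi_j(Y)$. The integral of the derivative of $OF_te^{-S}$ with respect to $\bar\Phi_j(X)$ vanishes. This gives
\[
\Big({\cal A}+\frac\partial{\partial t_X}\Big)G(X,t)=-\Big\langle\Big(\frac{\partial O}{\partial\bar\Phi_j(X)}+hO\Big)F_t\Big\rangle .
\]
The operator on the left generates the walk $X_s$ together with its local times $t(s)$, which obey $\sum_Xt_X(s)=s$. At fixed volume, $G(X,t)\to0$ as $\sum_Xt_X\to\infty$, by Eq.~(\ref{pot}). Integrating along the walk started at $X$, we obtain
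\begin{equation}
\sigma_j=h\int_0^\infty ds\;{\bf E}\,\av{F_{t(s)}},\qquad
\av{\Phi_j(X)\bar\Phi_j(Y)}_{h=0}=\int_0^\infty ds\;{\bf E}\big[\one_{X_s=Y}\,\av{F_{t(s)}}\big].
\end{equation}
Part (b) therefore follows from
\begin{equation}
0\le\av{F_t}\le\exp\Big(-c\sum_Xt_X\Big).
\label{kill}
\end{equation}

The lower bound holds because $F_t$ depends only on the moduli. By Eq.~(\ref{holder}), it suffices to prove the upper bound for $\Nn(\prod_xf_x)$, where the $f_x$ are the factors of $F_t$ in one slice. Let $A=\{x:t_x>g^{-1/2}\}$. For $x\in A$, Eq.~(\ref{pot}) gives
\[
f_x\le e^{-c_1t_x}\,e^{(1-c_1)v_x} .
\]
For $x\notin A$, convexity of $V$ in $\rho_j$ gives $f_x\le\exp(-t_x\,\partial V/\partial\rho_j)$. This derivative is at least $M_j^2/2$ at good sites and at least $-|\delta_j|$ everywhere. The indicator that $x$ is bad is at most $e^{-c/g}e^{(1-c_1)v_x}$. Hence
\[
f_x\le e^{-M_j^2t_x/2}\Big[1+Ct_x\,e^{C/\sqrt g-c/g}\,e^{(1-c_1)v_x}\Big].
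\]
Expand the product and apply Eq.~(\ref{main}) with $\epsilon=c_1$ to each term. The result is
\[
\Nn\Big(\prod_xf_x\Big)\le\prod_{x\in A}g^{-C}e^{-c_1t_x}\prod_{x\notin A}e^{-M_j^2t_x/2}\Big[1+Ct_x\,g^{-C}e^{C/\sqrt g-c/g}\Big].
\]
For small $g$, each factor of the first product is at most $e^{-c_1t_x/2}$, and each factor of the second is at most $e^{-M_j^2t_x/4}$. This proves Eq.~(\ref{kill}).

\paragraph{Proof of (c).}
With the condensate established, we adapt the sum-rule argument of Bogoliubov and Wagner~\cite{wagner} to discrete time. For real functions of one slice, let $(O,O')=\sum_\tau\av{O(0)O'(\tau)}$. This form is symmetric and positive semidefinite because ${\cal T}\ge0$.

Let ${\cal D}=\sum_xf_p(x)\,\partial/\partial\theta_j(x)$. A time-independent rotation of the phases leaves the terms $S_j$ unchanged, which gives the Ward identity $\av{{\cal D}O}=(O,{\cal D}H)$. We apply it to $O=\varphi_p$ and to $O={\cal D}H$:
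\begin{align*}
(\varphi_p,{\cal D}H)&=\sqrt2\,\sigma_j,\\
({\cal D}H,{\cal D}H)&=2\sum_{\av{xy}}[f_p(x)-f_p(y)]^2\av{\bar\Phi_j(x)\Phi_j(y)}+2h\sigma_j\le2\hat p^2\av{\rho_j}+2h\sigma_j .
\end{align*}
The Cauchy--Schwarz inequality yields $\sigma_j^2\le\chi(p)\,[\hat p^2\av{\rho_j}+h\sigma_j]$. By part (a), this is the first bound in Eq.~(\ref{gold}) once the constant in $\eta$ is enlarged.

For the second bound, complete $f_p$ to a real orthonormal basis. The kernel of $K$ factorizes over these modes. Let $\psi$ and $\psi'$ be the values of $\sum_xf_p\Phi_j$ at times $0$ and $1$, and put $\kappa_\pm=\kappa e^{\pm\hat\mu_j}$. The hopping kernel ${\cal K}=\exp(\kappa_+\bar\psi\psi'+\kappa_-\psi\bar\psi')$ satisfies
\[
(\partial_{\bar\psi}-\kappa_+\psi)(\partial_{\psi'}-\kappa_+\bar\psi')\,{\cal K}=\kappa_+\big(1-\kappa_+|\psi-\psi'|^2\big)\,{\cal K} .
\]
On the left, two mutually conjugate operators act on the two arguments of a positive kernel. The right side is therefore also a positive kernel. Restoring the other factors of ${\cal T}$ and tracing against ${\cal T}^{N-1}$ gives $\av{|\psi-\psi'|^2}\le1/\kappa_+\le1/\kappa$.

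The contribution of ${\rm Re}\,\psi$ to this expectation value is nonnegative, by the analogue of Eq.~(\ref{spec}). The contribution of ${\rm Im}\,\psi$ is $\av{\varphi_p(0)^2}-\av{\varphi_p(0)\varphi_p(1)}$. Thus
\[
\frac1\kappa\ge\int d\varrho_p\,(1-e^{-\omega})(1-e^{-(N-1)\omega})\ge\int d\chi_p\,\tanh^2\frac\omega2 .
\]
The last step uses $(1+e^{-\omega})(1-e^{-(N-1)\omega})\ge1-e^{-N\omega}$ for $N\ge2$. Dividing by $\chi(p)$ completes the proof.

\paragraph{Proof of (d).}
For $g\ge1$ and $h=0$, we repeat the derivation of Eq.~(\ref{main}) with $d$ replaced by $\tilde d=\sqrt g\,|\Phi|^2$. We keep $V$ in $H$, omit the term $v(A)$, set $b=1$, and let $Q$ be the cube of side $g^{-1/4}$ centered at the origin. Now $V\ge2\tilde d-C$ everywhere, and $V\le C$ for $\tilde d\le1$. The suprema of $e^{-\tilde d}$ over the tiles have a bounded sum, and a link factor at $k=0$ is at least $e^{-\tilde d_x-\tilde d_y}$. Equations~(\ref{up}) and (\ref{low}) therefore hold without the powers of $g$, and Eq.~(\ref{tele}) gives
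\begin{equation}
\Nn\big(e^{\tilde d(A)}\big)\le C^{|A|} .
\label{hot}
\end{equation}

In $\av{\bar\Phi_j(x)\Phi_j(y)}$, expand the spatial hopping factors $\exp[2\,{\rm Re}\,\bar\Phi_j(z,\tau)\Phi_j(z',\tau)]$ in powers. Every term has nonnegative Fourier coefficients and so contributes a nonnegative amount. Let $n_\ell$ be the power on the spatial bond $\ell=\av{zz'}$, summed over $\tau$. A term vanishes unless the bonds with $n_\ell\ge1$ connect $x$ to $y$, since otherwise we can rotate all phases in the component of $x$.

We bound the indicator of this connection by $\sum_\gamma\prod_{\ell\in\gamma}n_\ell$, where $\gamma$ runs over the self-avoiding paths from $x$ to $y$. A factor $n_\ell$ is equivalent to an insertion of $\sum_\tau2\,{\rm Re}\,\bar\Phi_j(z,\tau)\Phi_j(z',\tau)$. A path of $n$ steps thus gives $(2N)^n$ products of $2n+2$ fields, with at most two fields at any space-time site. For $m=1,2$ we have $|\Phi_j|^m\le g^{-m/4}e^{\tilde d}$. There are at most $6^n$ such paths, so Eqs.~(\ref{holder}) and (\ref{hot}) give
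\[
\av{\bar\Phi_j(x)\Phi_j(y)}\le\sum_{n\ge|x-y|}(12N)^n\big(Cg^{-1/2}\big)^{n+1} .
\]
This is at most $C\,2^{-|x-y|}$ once $g/N^2$ exceeds a sufficiently large constant.

\section{Summary and outlook}

We have determined the weak-coupling phases of the $O(2)\times O(2)$ kaon theory with a lattice cutoff, without truncating the path integral. Off the classical phase boundaries, a kaon condenses if and only if it does so at the classical minimum. The mutual exclusion of the two condensates found in Refs.~\cite{abs,al,leg} holds there for $\lambda_H^2\ge\lambda_0\lambda_+$, while a phase with both condensates exists otherwise. The Goldstone theorem, which the Hartree approximation satisfies only approximately, holds exactly at zero and at nonzero temperature.

The result has limits. The cutoff is kept finite, as is natural for an effective theory, and $g_*$ depends on it. We have not evaluated $g_*$, so we do not claim that the particular numerical couplings of Ref.~\cite{al} lie below it. The estimates deteriorate near the phase boundaries and do not determine the order of the transitions. Our bounds on the melting temperature concern $aT\gg1$, and they do not test the Hartree value $T_c\propto\lambda^{-1/2}$, which applies for $aT\ll1$.

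Reaching that regime would require versions of Eqs.~(\ref{main}) and (\ref{second}) for fields averaged over a correlation length. It would also be useful to include the photon, which couples to the $K^+$, and to impose electric neutrality.

\end{document}
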